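\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\fol}{\mathcal{F}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dist}{dist}

\title[Handles and singular Riemannian foliations]{A short proof of the differentiable classification of 4-manifolds with singular Riemannian foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ge and Radeschi showed that $\sphere^4$, $\CP^2$, $\sphere^2\times\sphere^2$ and $\CP^2\#\pm\CP^2$ are the only closed simply connected smooth 4-manifolds that split into two disk bundles. They deduced that a closed simply connected 4-manifold with a nontrivial singular Riemannian foliation is a connected sum of copies of $\sphere^4$, $\pm\CP^2$ and $\sphere^2\times\sphere^2$. We give shorter proofs of both theorems by means of handle decompositions. In the first we follow a single circle fiber instead of the gluing diffeomorphism. In the second, a height function on the leaf space replaces the construction of foliated connected sums.
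\end{abstract}

\maketitle

\section{Introduction}

Smooth structures in dimension four are hard to control in general, but they become rigid in the presence of symmetry. Let us call a closed 4-manifold\footnote{Manifolds and maps are smooth. Closed manifolds are connected, and diffeomorphisms need not preserve orientations.} \emph{standard} if it is diffeomorphic to a connected sum of copies of $\sphere^4$, $\pm\CP^2$ and $\sphere^2\times\sphere^2$. A closed simply connected 4-manifold with an effective action of a torus or a circle is standard \cite{OR70,Fi77,Fi78,Pao78}. If a compact connected group acts with an orbit of codimension one, the manifold is the union of the tubes around two singular orbits, and the possibilities were listed by Parker \cite{Pa86}.

Ge and Radeschi \cite{GR15} found that the group can be dispensed with in both situations. The purpose of this paper is to give simpler proofs of their two theorems. The first concerns unions of two tubes.

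\begin{thm}\label{splitting}
If a closed simply connected $4$-manifold $N$ is the union, along their boundaries, of two disk bundles of rank at least $2$ over closed manifolds, then $N$ is diffeomorphic to $\sphere^4$, $\CP^2$, $\sphere^2\times\sphere^2$ or $\CP^2\#\pm\CP^2$.
\end{thm}

The proof in \cite{GR15} determines the homeomorphism type by Freedman's theorem, goes through the mapping class groups of the possible boundaries, and identifies the result of each gluing. Homotopy spheres are treated separately by Ge and Tang \cite{GT13}. We observe instead that a disk bundle over a surface contributes just one 2-handle, attached along a circle fiber, so that only the isotopy class of this knot has to be found. When the base is $\sphere^2$, this is done by the uniqueness of the Heegaard torus of a lens space. The one remaining case is settled by a short cut-and-paste argument. Homotopy spheres are included in the proof.

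In the second theorem the orbits of a group are replaced by the leaves of a singular Riemannian foliation, that is, by a smooth partition into locally equidistant submanifolds. The foliation is \emph{nontrivial} if it has more than one leaf and not all leaves are points.

\begin{thm}\label{SRF}
A closed simply connected $4$-manifold that carries a nontrivial singular Riemannian foliation is standard.
\end{thm}

The main case is that of a foliation by tori whose leaf space is a polygon. Ge and Radeschi attach weights to the edges, as in \cite{OR70}, and use them to cut the manifold along a foliated 3-sphere. In order to continue by induction, they prove a gluing lemma which produces bundle-like metrics on the two summands. Corro \cite{Co19} later showed that such foliations come from torus actions, which gives another route through \cite{OR70}. Our proof needs no weights, no new bundle-like metric and no torus action. A linear function on the polygon lifts to a Morse function whose 2-handles form a chain of unknots, and the induction takes place on this chain. We also avoid the results on Molino's conjecture \cite{AL11,AR17} and the theorem of Ghys \cite{Gh84} on compact leaves.

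Apart from the basic theory of singular Riemannian foliations and textbook topology, we quote three classical results, Theorems \ref{extension}--\ref{circle} below. The last of them, the classification of circle actions, is used only for foliations by circles, exactly as in \cite{GR15}. Several of the smaller steps are known, and are credited where they occur. We do not reprove the finer classification in \cite{GR15} of codimension one foliations up to foliated diffeomorphism.

\section{Preliminaries}

From now on $N$ is a closed simply connected 4-manifold. Our references are \cite[Chapter 6]{Mo88} for foliations and \cite{GS99} for handles.

\subsection{Singular Riemannian foliations}\label{SS:SRF}
A partition $\fol$ of a complete Riemannian manifold into connected immersed submanifolds, the \emph{leaves}, is a \emph{singular Riemannian foliation} if two conditions hold. It is \emph{transnormal}: a geodesic orthogonal to one leaf is orthogonal to all the leaves it meets. It is \emph{smooth}: every vector tangent to a leaf extends to a vector field tangent to all leaves. We write $\dim\fol$ for the largest dimension of a leaf. The leaves of this dimension are \emph{regular} and fill a connected open set $N_0\subseteq N$. The other leaves are \emph{singular}, and they form strata of codimension at least $2$. The foliation is \emph{closed} if all leaves are closed.

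Molino proved that the closures of the leaves are submanifolds, and that they form a transnormal partition $\ol\fol$ of $N$ which is smooth on $N_0$. In particular they are \emph{equidistant}: the distance to one closure is constant on any other. All leaves in one closure have the same dimension.

\subsection{Local models}\label{SS:local}
Near a point $q$ of a leaf $L$, the foliation is diffeomorphic to the product of a disk in $L$ with the \emph{infinitesimal foliation} of the normal space $\nu_qL$. The small leaves of the latter are mapped into leaves of $\fol$ by $\exp_q$. In our dimensions the infinitesimal foliation consists of the orbits of a connected group of linear isometries \cite{Ra12}. This gives the following description near a singular point $q$.

If $\dim\fol=1$, then in normal coordinates at $q$ the leaves are the orbits of a one-parameter subgroup of $SO(4)$. If $\dim\fol=2$, then in suitable coordinates centered at $q$ the foliation is given by the fibers of one of the maps
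\begin{equation}\label{models}
\begin{aligned}
\RR\times\RR\times\CC&\to\RR^2, &\quad (u,t,z)&\mapsto(t,|z|^2),\\
\RR\times\RR^3&\to\RR^2, & (t,y)&\mapsto(t,|y|^2),\\
\CC\times\CC&\to\RR^2, & (z,w)&\mapsto(|z|^2,|w|^2).
\end{aligned}
\end{equation}
The leaf through $q$ has dimension $1$ in the first model, and is a point in the other two.

In both dimensions, the small circles in the normal planes of a stratum of codimension $2$ lie in leaves. We call these circles \emph{meridians}. Since $N$ is simply connected, general position shows that they normally generate $\pi_1(N_0)$.

For a closed foliation we write $\pi:N\to N^*$ for the projection to the leaf space. By the slice theorem \cite{MR19}, near $\pi(q)$ the space $N^*$ is the leaf space of the infinitesimal foliation divided by a finite group of isometries. This \emph{holonomy group} is a quotient of $\pi_1(L)$. Thus $N_0^*=\pi(N_0)$ is an orbifold, and $\pi_1(N_0)$ surjects onto its orbifold fundamental group.

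\subsection{Three classical theorems}

\begin{thm}[Cerf \cite{Ce68}, Laudenbach--Po\'enaru \cite{LP72}]\label{extension}
Let $H$ be $D^4$ or $\sphere^1\times D^3$. Every diffeomorphism of $\partial H$ extends over $H$. Hence a closed manifold $W\cup_\partial H$ is determined up to diffeomorphism by $W$.
\end{thm}

\begin{thm}[Bonahon \cite{Bon83}; see \cite{Wa68,Mou24} for $\sphere^3$ and $\sphere^1\times\sphere^2$]\label{torus}
Any two tori in a closed $3$-manifold, each of which divides it into two solid tori, are isotopic.
\end{thm}

\begin{thm}[Fintushel \cite{Fi77,Fi78} and Pao \cite{Pao78}, with Perelman's solution of the Poincar\'e conjecture]\label{circle}
A closed simply connected $4$-manifold with a nontrivial smooth circle action is standard.
\end{thm}

\subsection{Chains of handles}
The next lemma is the linear case of a theorem of Neumann and Weintraub on plumbings \cite{NW78}. We include its short proof.

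\begin{lem}\label{chain}
Suppose that $N$ is built from a $0$-handle, $r\geq0$ successive $2$-handles and a $4$-handle. Suppose that the first $2$-handle is attached along an unknot, and each later one along the belt circle of its predecessor. Then $N$ is standard.
\end{lem}

\begin{proof}
The belt circle of a 2-handle is isotopic to a small circle linking its attaching circle. Hence the Kirby diagram of $N$ is a linear chain of unknots $K_1,\dots,K_r$, with some framings $e_1,\dots,e_r$. We use induction on $r$, the case $r=0$ being Theorem \ref{extension}.

Surgery on the chain gives $\sphere^3$, so the linking matrix has determinant $\pm1$. Its leading principal minors satisfy $d_i=e_id_{i-1}-d_{i-2}$, with $d_0=1$ and $d_{-1}=0$. If all $|e_i|\geq2$, then $|d_i|$ increases strictly and $|d_r|>1$. So $|e_i|\leq1$ for some $i$.

If $e_i=\pm1$, blow down $K_i$. This splits off $\pm\CP^2$ and leaves a chain with $r-1$ components.

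If $e_i=0$, then $r\geq2$, and after reversing the chain if necessary we have $i<r$. If $i>1$, slide $K_{i-1}$ over $K_{i+1}$ along the disk spanned by $K_i$, so that it no longer meets this disk. Now $K_i$ is a $0$-framed meridian of $K_{i+1}$. Slides over $K_i$ change any crossing of $K_{i+1}$ with the remaining components, so the Hopf link $K_i\cup K_{i+1}$ splits off. It contributes an $\sphere^2$-bundle over $\sphere^2$, which is $\sphere^2\times\sphere^2$ or $\CP^2\#-\CP^2$. What remains is a chain with $r-2$ components, containing the band sum of $K_{i-1}$ and $K_{i+1}$ if $i>1$.

In both cases surgery on the shorter chain still gives $\sphere^3$, and the induction applies.
\end{proof}

\section{Singular Riemannian foliations of codimension one}

We first prove Theorem \ref{splitting}, and then relate it to foliations. Write
\begin{equation}\label{split}
N=D(M_+)\cup_M D(M_-),
\end{equation}
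where $D(M_\pm)$ is a disk bundle of rank $m_\pm$ over $M_\pm$, and $2\leq m_+\leq m_-\leq4$. The common boundary $M$ is orientable, and it carries two sphere bundle projections $p_\pm:M\to M_\pm$.

As in \cite{GH87}, we begin with the group $G=\pi_1(M)$. The maps $G\to\pi_1(M_\pm)$ are onto. The kernel $C_\pm$ is generated by a fiber if $m_\pm=2$, and is trivial otherwise. By van Kampen's theorem,
\begin{equation}\label{vK}
G=C_+C_-,
\end{equation}
so $\pi_1(M_\pm)$ is a quotient of the cyclic group $C_\mp$.

\subsection{$m_-\geq3$}
Here $D(M_-)$ is $D^4$ or $\sphere^1\times D^3$. By Theorem \ref{extension} it suffices to identify $D(M_+)$. Since $C_-$ is trivial, $M_+$ is a point or $\sphere^2$. If it is a point, both pieces are balls and $N\cong\sphere^4$. Otherwise $H_1(M)=\ZZ/e\ZZ$, where $e$ is the Euler number of $D(M_+)$. If $M\cong\sphere^3$, then $e=\pm1$ and $N\cong\CP^2$. If $M\cong\sphere^1\times\sphere^2$, then $e=0$ and $N\cong\partial(D^3\times D^2)\cong\sphere^4$.

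\subsection{$m_-=2$}
Now each of $M_\pm$ is $\sphere^2$ or $\RP^2$. Let $F_\pm\subset M$ be a fiber of $p_\pm$. The part of $D(M_-)$ over a small disk in $M_-$ is a 2-handle attached to $D(M_+)$ along $F_-$. The rest is an orientable manifold $H$ which is a disk bundle over a disk or a M\"obius band. Thus
\begin{equation}\label{handle}
N=D(M_+)\cup(\text{2-handle along }F_-)\cup H,
\end{equation}
with $H=D^4$ if $M_-=\sphere^2$, and $H=\sphere^1\times D^3$ if $M_-=\RP^2$. By Theorem \ref{extension}, \emph{the manifold $N$ is determined by $D(M_+)$ and the isotopy class of the framed knot $F_-$}. The knot is located by the following lemma, in which $Q_8$ is the quaternion group.

\begin{lem}[Isotopy Lemma]\label{isotopy}
Let $p,p':M\to B$ be two circle bundle projections of a closed orientable $3$-manifold. The fibers of $p$ are isotopic to those of $p'$ in each of the following cases:
\begin{enumerate}
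\item $B=\sphere^2$;
\item $B=\RP^2$, $\pi_1(M)\cong Q_8$, and $p_*=p'_*$ on $\pi_1(M)$.
\end{enumerate}
\end{lem}

We postpone the proof to Section \ref{S:isotopy}. Up to exchanging the two bundles, there are three cases.

\medskip
\noindent\emph{Case 1: $M_+=M_-=\sphere^2$.}
The bundle $D(M_+)$ is a ball with a 2-handle attached along an unknot, and the belt circle of this handle is $F_+$. By Lemma \ref{isotopy}(1), $F_-$ is isotopic to $F_+$. So \eqref{handle} satisfies the hypothesis of Lemma \ref{chain} with $r=2$. Hence $N$ is standard with $b_2=2$, that is, $N$ is $\sphere^2\times\sphere^2$ or $\CP^2\#\pm\CP^2$.

\medskip
In the other two cases $M_+=\RP^2$. The bundle $D(M_+)$ has orientable total space, so it is determined by the absolute value $e$ of its twisted Euler number, and
\[
G=\langle\, a,h \mid aha^{-1}=h^{-1},\ a^2=h^e\,\rangle,\qquad C_+=\langle h\rangle .
\]
The element $h$ has order $2e$ (infinite if $e=0$), and $H_1(M)$ has order $4$. In each case we show that at most one manifold $N$ can occur, and recognize it in a familiar example.

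\medskip
\noindent\emph{Case 2: $M_+=\RP^2$, $M_-=\sphere^2$.}
Here $G=C_-$ is abelian, so it has order $4$ and $e=1$. This determines $D(M_+)$, and Lemma \ref{isotopy}(1) determines the knot $F_-$. The exterior of $F_-$ is a solid torus; let $\lambda$ be the boundary of its meridian disk. Surgery on $F_-$ must give $\partial H=\sphere^3$, so the framing curve has intersection number $\pm1$ with $\lambda$. Since $H_1(M)$ has order $4$, changing the framing by $n$ changes this number by $\pm4n$. So the framing is determined too, and $N$ is unique.

The manifold $\CP^2$ is the union of the tubes around $\RP^2$ and around the conic $z_0^2+z_1^2+z_2^2=0$, the two singular orbits of $SO(3)$. Therefore $N\cong\CP^2$.

\medskip
\noindent\emph{Case 3: $M_+=M_-=\RP^2$.}
By \eqref{vK}, the cyclic subgroups $C_\pm$ of index $2$ are distinct and generate $G$. Their intersection is therefore $\langle h^2\rangle$, and it is central. From $ah^2a^{-1}=h^{-2}$ we get $h^4=1$, so $e$ is $1$ or $2$. If $e=1$, then $G=\ZZ_4$ has only one subgroup of index $2$. Hence $e=2$ and $G\cong Q_8$, and again $D(M_+)$ is determined.

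For the example, let $SO(3)$ act by conjugation on the sphere $\sphere^4$ of traceless symmetric $3\times3$ matrices of norm one. Taking eigenlines identifies a principal orbit with the manifold of triples $(\ell_1,\ell_2,\ell_3)$ of mutually orthogonal lines in $\RR^3$. It has three circle bundle projections $\rho_i=\ell_i$ to $\RP^2$, and the kernels of the $\rho_{i*}$ are the three subgroups of index $2$ in $Q_8$. The sphere $\sphere^4$ is the union of the disk bundles associated with $\rho_1$ and $\rho_3$.

We may thus identify $D(M_+)$ with the disk bundle of $\rho_1$. Interchanging $\ell_2$ and $\ell_3$ is the antipodal map on each fiber of $\rho_1$, so it extends over $D(M_+)$. Composing the identification with this map if necessary, we may assume that $C_-=\ker\rho_{3*}$. By Lemma \ref{isotopy}(2), $F_-$ is isotopic to a fiber of $\rho_3$. Finally, surgery on $F_-$ must give $\partial H=\sphere^1\times\sphere^2$. Since $H_1(M)$ is finite, only one slope gives a manifold with $b_1>0$, namely the slope that is rationally null-homologous in the exterior of $F_-$. So the framing is that of the example, and $N\cong\sphere^4$.

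This proves Theorem \ref{splitting}.\qed

\subsection{Leaf closures of codimension one}
The following fact is classical (cf.\ \cite{Bol73}). Its proof uses only that the closures are equidistant.

\begin{prop}\label{hypersurface}
If some leaf closure of a singular Riemannian foliation of $N$ is a hypersurface $M$, then $N$ has a splitting \eqref{split}.
\end{prop}

\begin{proof}
As $N$ is simply connected, $M$ separates it. Let $X$ be the closure of one side, let $\ell$ be the maximum of $\dist(\cdot,M)$ on $X$, and let $B\subset X$ be a leaf closure at distance $\ell$ from $M$. Every point of $M$ is joined to $B$ by a segment of length $\ell$, which must be the inward normal geodesic at that point. So all these geodesics minimize the distance to $M$ until time $\ell$, when they reach $B$.

It follows that the normal exponential map is a diffeomorphism $M\times[0,\ell)\to X\setminus B$, and that $\dist(\cdot,B)=\ell-\dist(\cdot,M)$ on $X$. Thus $X$ is a small tube around $B$ with a collar attached, and so it is a disk bundle over $B$. If its rank were $1$, then $B$ would be one-sided because $M$ is connected. This is impossible in $N$.
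\end{proof}

\section{Singular Riemannian foliations of general codimension}

We now prove Theorem \ref{SRF}. Let $\fol$ be a nontrivial singular Riemannian foliation of $N$. We begin by reducing to closed foliations.

\begin{prop}\label{reduction}
Either $N$ has a splitting \eqref{split}, or $\ol\fol$ is a closed singular Riemannian foliation of dimension $1$ or $2$.
\end{prop}

\begin{proof}
Suppose first that some leaf is dense. Then all leaves are dense and regular. Since $\chi(N)=2+b_2(N)>0$, there is no line field on $N$, so $\fol$ has codimension $1$ or $2$. In codimension $2$ the curvature of the transverse metric is constant along leaves, hence constant. In both cases $\fol$ is therefore defined by local submersions to a simply connected space form, any two of which differ by an isometry. As $N$ is simply connected, these continue to a global submersion which is constant on leaves. This contradicts density.

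By Proposition \ref{hypersurface} we may now assume that all leaf closures have dimension at most $2$.

Let $\dim\fol=1$. We know that $\ol\fol$ is transnormal, and smooth on $N_0$. Near a singular point it consists of the orbits of the closure of a one-parameter subgroup of $SO(4)$, so it is smooth there too. (This observation is taken from \cite{GR15}.)

Let $\dim\fol=2$. We claim that $\ol\fol=\fol$. A regular leaf is closed, since its closure is a connected surface partitioned into open leaves. Suppose that a leaf of dimension $1$ is not closed. Its closure $Z$ is then a surface in a stratum of codimension $2$. A leaf closure at small distance $\epsilon>0$ from $Z$ meets every meridian of radius $\epsilon$ around $Z$, by equidistance. It therefore contains the hypersurface formed by these meridians, contrary to our assumption.
\end{proof}

In view of Theorem \ref{splitting}, we may assume that $\fol$ is closed and of dimension $1$ or $2$.

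\subsection{$\dim\fol=1$}
Galaz-Garc\'ia and Radeschi \cite{GGR15} showed that $\fol$ comes from a circle action. For completeness we give an argument.

By Subsection \ref{SS:local}, the singular set is a disjoint union of finitely many points and closed surfaces. The meridians are leaves, so the orientation cover of the line field $T\fol$ on $N_0$ is trivial over them, and hence trivial. Orient the regular leaves. On a tube around each singular component, the oriented leaves are the orbits of an effective action of $\RR/\ZZ$. This action is linear at an isolated point, and it rotates the normal planes along a surface. Choose any Riemannian metric on $N$ which is invariant near the singular set.

On $N_0$, let $V$ be the positive unit vector field along the leaves. Let $\tau$ be the length of a leaf multiplied by the order of its holonomy group. A tube around a regular leaf is covered by the product foliation of $\sphere^1\times D^3$, with the holonomy group as deck group, and $\tau$ lifts to the length of the circles. So $\tau$ is smooth, and the flow of $\tau V$ has period $1$. Near the singular set $\tau V$ is the generator of the given action. Thus $N$ has a nontrivial smooth circle action, and it is standard by Theorem \ref{circle}.

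\subsection{$\dim\fol=2$}
We first describe $N^*$, following Lytchak \cite[Section 5]{Ly10}. By the first model in \eqref{models}, a meridian is a loop in a regular leaf with trivial holonomy. So it maps trivially to the orbifold fundamental group of $N_0^*$, and this group is trivial. By the classification of 2-orbifolds, $N_0^*$ is a sphere with at most two cone points or a plane without orbifold points. The first alternative holds exactly when $N_0$ is compact, that is, when all leaves are regular.

Suppose that there are singular leaves. Their holonomy groups are trivial as well. This is clear for points. For a circle, the only nontrivial isometry of the half-plane $\{(t,|z|)\}$ that fixes the origin is $t\mapsto-t$, and it would create mirror points in $N_0^*$. Hence the maps \eqref{models} provide charts for $N^*$, in which they represent $\pi$. These charts are smoothly compatible, because a smooth function that depends on a vector variable only through its norm is a smooth function of the squared norm \cite{Wh43}. So $N^*$ is a compact smooth surface with corners, and its interior is a plane. It is therefore a disk with $k\geq0$ corners, and it is determined up to diffeomorphism by $k$.

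In every case we now choose a function $f$ on $N^*$ and study the smooth function $f\circ\pi$ on $N$. Its critical points can be read off from \eqref{models}. They lie over the corners, over the interior critical points of $f$, and over the critical points of the restrictions of $f$ to the open edges.

\medskip
\noindent\emph{Case 1: $N^*$ is a sphere, or $k\leq1$.}
On the sphere, take a height function with the cone points among its two poles. If $k=0$, view $N^*$ as the unit disk and take the squared radius. If $k=1$, view $N^*$ as a convex plane region whose boundary has positive curvature away from the corner, and take a generic linear function with its minimum at the corner.

Each time $f\circ\pi$ is a Morse--Bott function with exactly two critical submanifolds, its minimum and its maximum, both of dimension at most $2$. An intermediate level set therefore gives a splitting \eqref{split}, and Theorem \ref{splitting} applies.

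\medskip
\noindent\emph{Case 2: $k\geq2$.}
View $N^*$ as the convex polygon with vertices $(i,i^2)$, $1\leq i\leq k$; if $k=2$, replace the lower edge by the arc of the parabola. Let $f$ be the first coordinate. It has no critical point in the interior or along any edge. So the critical points of $f\circ\pi$ are the point leaves $q_1,\dots,q_k$ over the corners, and $f\circ\pi(q_i)=i$. For $1\leq i<k$, let $S_i$ be the preimage of the lower edge from the $i$-th corner to the next. It is a closed surface, and near $q_i$ and $q_{i+1}$ it is a coordinate plane of the third model in \eqref{models}.

Near $q_i$ we can write $f\circ\pi=i+\alpha|z|^2+\beta|w|^2$ with smooth functions $\alpha,\beta$. Their values at $q_i$ are the derivatives of $f$ along the two edges, and so are nonzero. Rescaling $z$ by $\sqrt{|\alpha|}$ and $w$ by $\sqrt{|\beta|}$ gives Morse coordinates with the same coordinate planes. Thus $f\circ\pi$ is a Morse function. Its index is $0$ at $q_1$, $4$ at $q_k$, and $2$ at all the other $q_i$.

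Using a partition of unity, choose a gradient-like vector field tangent to all the $S_i$. Then $S_i\setminus\{q_i,q_{i+1}\}$ consists of trajectories from $q_i$ to $q_{i+1}$. Hence, for $1<i<k$, the descending manifold of $q_i$ is $S_{i-1}\setminus\{q_{i-1}\}$, and its ascending manifold is $S_i\setminus\{q_{i+1}\}$. So the first 2-handle is attached along the intersection of a small sphere around $q_1$ with a coordinate plane, which is an unknot. Each later 2-handle is attached along the belt circle of its predecessor. By Lemma \ref{chain}, $N$ is standard.

This proves Theorem \ref{SRF}.\qed

\medskip
Chains of this kind are familiar from torus actions \cite{OR70} and from multisections of genus one \cite{IKLM22}. The point here is that the local models \eqref{models} are enough to produce them.

\section{The isotopy lemma}\label{S:isotopy}

It remains to prove Lemma \ref{isotopy}. Part (2) can be extracted from the work of Price \cite{Pr77} and Rubinstein \cite{Ru79} on homeomorphisms of $\sphere^3/Q_8$. Like Rubinstein we use one-sided Klein bottles, for which a direct argument is short.

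\begin{proof}[Proof of Lemma \ref{isotopy}]
(1) The preimage of the equator under $p$ divides $M$ into two solid tori, and the cores of both are fibers. The same holds for $p'$. Now apply Theorem \ref{torus}.

(2) Let $K$ and $K'$ be the preimages of a projective line under $p$ and $p'$. They are one-sided Klein bottles, and their complements are open solid tori with fibers as cores. So it is enough to show that $K'$ is isotopic to $K$.

The homomorphism $\omega=p_*=p'_*:Q_8\to\ZZ_2$ is the mod $2$ intersection number with either Klein bottle. It vanishes on $M\setminus K$ and on $M\setminus K'$, and it restricts to the orientation character on $K$ and on $K'$. In particular $K\cap K'$ is never empty, $K\setminus K'$ and $K'\setminus K$ are orientable, and a curve of $K\cap K'$ is one-sided in $K$ if and only if it is one-sided in $K'$.

A one-sided simple closed curve on $K$ has $\omega=1$, so it has order $4$ in $Q_8$. An essential two-sided one either bounds a M\"obius band or is isotopic to a fiber, which generates $\ker\omega\cong\ZZ_4$. The same is true on $K'$. Hence:
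\begin{itemize}
\item[($*$)] essential simple closed curves on $K$ or $K'$, and the squares of the one-sided ones, are nontrivial in $\pi_1(M)$.
\end{itemize}

Isotope $K'$ to be transverse to $K$, with as few intersection curves as possible. By ($*$), an intersection curve that bounds a disk in one surface also bounds a disk in the other. Suppose that there is such a curve. An innermost disk in $K$ and the corresponding disk in $K'$ form an embedded sphere. It bounds a ball, because $M$ is covered by $\sphere^3$. The rest of $K'$ lies outside the ball, since $\omega$ is nonzero on it. Pushing across the ball would reduce the intersection. So all intersection curves are essential in both surfaces, and the components of $K\setminus K'$ and of $K'\setminus K$ are open annuli.

Cut $M$ along $K$. The result is a solid torus $U$ whose boundary is the orientation cover of $K$, and $K'$ becomes a nonempty family of disjoint annuli in $U$. They are incompressible by ($*$), and an incompressible annulus in a solid torus is parallel to the boundary. Choose an outermost one, $A'$. Together with an annulus $A\subset\partial U$ it bounds a product region
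\[
R\cong A\times[0,1]\qquad(\text{with }\partial A\times[0,1]\text{ collapsed to }\partial A),
\]
which meets none of the other annuli. The interior of $A$ covers a component of $K\setminus K'$. This component is orientable, so the covering is injective.

Thus $R\to M$ is injective, except where a circle of $\partial A$ double covers a one-sided curve, or both circles map to the same two-sided curve. Along such a curve $R$ fills two of the four quadrants between $K$ and $K'$. These quadrants are opposite, because the interiors of $A$ and $A'$ are embedded in $M$. So the sheets $A\times\{s\}$ can be chosen to join smoothly across the curve. In all cases, then, the product structure gives an isotopy of $K'$ that carries the image of $A'$ onto the image of $A$ and fixes the rest of $K'$. There are three possibilities for $\partial A$.
\begin{itemize}
\item It maps onto two distinct two-sided curves. Then both images are annuli, and pushing slightly beyond $K$ removes both curves.
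\item It maps onto one two-sided and one one-sided curve. Then both images are M\"obius bands. The band can be pushed slightly beyond $K$ everywhere except along its core, and this removes the two-sided curve.
\item It maps onto a single two-sided curve, or onto two one-sided curves. Then both images are closed surfaces, so they are all of $K'$ and all of $K$.
\end{itemize}
The first two contradict minimality. In the third, the isotopy carries $K'$ to $K$.
\end{proof}

\end{document}
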